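\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\uL}{\underline L}
\newcommand{\oL}{\overline L}
\renewcommand{\epsilon}{\varepsilon}

\title[Joint Khintchine spectra]{Joint upper and lower Khintchine spectra for arbitrary normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_1(x),a_2(x),\dots$ be the partial quotients of $x$. For every function $\psi:\N\to(0,\infty)$ and all $0\le\alpha\le\beta\le\infty$, we determine the Hausdorff dimension of the set of $x$ for which $\frac1{\psi(n)}\sum_{j=1}^n\log a_j(x)$ has lower limit $\alpha$ and upper limit $\beta$. No growth or regularity condition is imposed on $\psi$. The upper and lower spectra, and the case $\alpha=\beta$, were known for $\psi(n)/n\to\infty$. For such $\psi$ and $0<\alpha\le\beta<\infty$, the joint spectrum is an explicit function of $\beta/\alpha$, which need not be constant. When $\psi(n)/n$ oscillates, the answer involves a taut string between $\alpha\psi$ and $\beta\psi$.
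\end{abstract}

\maketitle

\section{Introduction}

Let $T(x)=1/x \pmod 1$ be the Gauss map. An irrational $x\in(0,1)$ is recovered from its partial quotients $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$ through the continued fraction
\[
x=\cfrac1{a_1(x)+\cfrac1{a_2(x)+\cdots}}\,.
\]
Put $S_n(x)=\log a_1(x)+\cdots+\log a_n(x)$. By a theorem of Khintchine \cite{Kh}, $S_n(x)/n$ tends to $\xi_0=\log(2.6854\ldots)$ almost everywhere. The {\it Khintchine spectrum}
\[
\kappa(\xi):=\dim_H\{x: S_n(x)/n\to\xi\},\qquad 0\le\xi<\infty,
\]
was computed by Fan, Liao, Wang and Wu \cite{FLWW}. It increases from $\kappa(0)=0$ to $\kappa(\xi_0)=1$ and then decreases towards $1/2$.

We replace $n$ by a function $\psi:\N\to(0,\infty)$. For $\alpha,\beta\in[0,\infty]$ let
\[
\underline E(\psi,\alpha)=\Big\{x:\liminf_{n\to\infty}\frac{S_n(x)}{\psi(n)}=\alpha\Big\},\quad
\overline E(\psi,\beta)=\Big\{x:\limsup_{n\to\infty}\frac{S_n(x)}{\psi(n)}=\beta\Big\},
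\]
and $E(\psi,\alpha,\beta)=\underline E(\psi,\alpha)\cap\overline E(\psi,\beta)$. The growth of $\psi$ is measured by
\begin{gather*}
\gamma=\liminf_{n\to\infty}\frac{\psi(n)}n,\qquad \Gamma=\limsup_{n\to\infty}\frac{\psi(n)}n,\qquad
\lambda_k=\limsup_{n\to\infty}\frac{\psi(n+k)}{\psi(n)},\\
b=\liminf_{n\to\infty}\psi(n)^{1/n},\qquad B=\limsup_{n\to\infty}\psi(n)^{1/n}.
\end{gather*}
Throughout, $1/\infty=0$ and $\dim_H\emptyset=\sup\emptyset=0$. The following is known.

\begin{thm}[\cite{FLWW13,LR,FSW}]\label{known}
Assume that $\gamma=\infty$ and $0<\alpha<\infty$. Then
\[
\dim_H\overline E(\psi,\alpha)=\frac1{1+b},\qquad \dim_H\underline E(\psi,\alpha)=\frac1{1+B}.
\]
If $\psi$ is asymptotic to a nondecreasing function, then $\dim_HE(\psi,\alpha,\alpha)=1/(1+\lambda_1)$. If it is not, this set is empty.
\end{thm}

The statement on $E(\psi,\alpha,\alpha)$ is from \cite{FLWW13}. The upper and lower spectra were found by Liao and Rams \cite{LR} when $b,B>1$, and Fang, Shang and Wu \cite{FSW} removed this restriction. Fang, Moreira, Wang and Zhang \cite{FMWZ} proved the analogous results for Lyapunov exponents of Markov--R\'enyi maps, including the levels $0$ and $\infty$. All these works assume $\psi(n)/n\to\infty$, and none of them prescribes two different limits at once. We do both without any assumption on $\psi$.

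We begin with the upper and lower spectra. In the products $\alpha\Gamma$ and $\beta\gamma$ we use the convention $0\cdot\infty=\infty\cdot0=\xi_0$.

\begin{thm}\label{marginal}
For every $\psi:\N\to(0,\infty)$ and all $\alpha,\beta\in[0,\infty]$,
\begin{align*}
\dim_H\overline E(\psi,\beta)&=\begin{cases}\kappa(\beta\gamma)&\text{if }\beta\gamma<\infty,\\ 1/(1+b)&\text{if }\beta\gamma=\infty,\end{cases}\\
\dim_H\underline E(\psi,\alpha)&=\begin{cases}\kappa(\alpha\Gamma)&\text{if }\alpha\Gamma<\infty,\\ 1/(1+B)&\text{if }\alpha\Gamma=\infty.\end{cases}
\end{align*}
\end{thm}

The joint spectrum needs more notation. For a word $w=(a_1,\dots,a_n)\in\N^n$, let $I(w)$ be the interval of numbers whose expansion begins with $w$, and let $S(w)=\sum_j\log a_j$. For $0<t<1$ and $\xi\ge0$ put
\begin{equation}\label{def-h}
h_t(\xi)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n,\ S(w)\le n\xi}|I(w)|^te^{(2t-1)S(w)}.
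\end{equation}
This function does not depend on $\psi$. We shall see that $\kappa(\xi)$ is the supremum of the $t$ with $h_t(\xi)\ge(2t-1)\xi$.

A {\it path} is a nondecreasing sequence $u=(u_n)_{n\ge0}$ with $u_0=0$. We write
\[
\Delta u_n=u_n-u_{n-1},\qquad U_n^t(u)=\sum_{j=1}^nh_t(\Delta u_j).
\]
Suppose now that $0<\alpha\le\beta<\infty$ and $\gamma>0$. Let $\psi^+(n)=\max_{k\le n}\psi(k)$ and $\psi^-(n)=\min_{k\ge n}\psi(k)$. For $0<\epsilon<1$ and $n\ge1$ define the barriers
\begin{equation}\label{barriers}
g_n=(1+\epsilon)\beta\psi^-(n),\qquad f_n=\min\{(1-\epsilon)\alpha\psi^+(n),\,g_n\}.
\end{equation}
A {\it taut string} is a path $\tau$ with $f_n\le\tau_n\le g_n$ which bends only where a barrier forces it to:
\begin{equation}\label{taut}
\Delta\tau_{n+1}>\Delta\tau_n\ \Rightarrow\ \tau_n=g_n,\qquad
\Delta\tau_{n+1}<\Delta\tau_n\ \Rightarrow\ \tau_n=f_n.
\end{equation}
Taut strings exist (Lemma \ref{string}). Fix one, and put
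\[
H_n^t=U_n^t(\tau),\qquad r_t=\frac{1-t}t,\qquad \theta_k(t)=\frac{1+r_t+\cdots+r_t^{k-1}}t .
\]
Let $t_\epsilon$ be the supremum of the $t\in(0,1)$ which satisfy both of the following conditions:
\begin{itemize}
\item[(A)] $H_n^t+(1-2t)\tau_n\ge0$ for all large $n$;
\item[(B)] for each $k\ge1$, and all large $n$ such that $f_{n+k}>g_n$,
\[
f_{n+k}-g_n\le\theta_k(t)\big(H_n^t+(1-2t)g_n\big).
\]
\end{itemize}
We can now state the main theorem.

\begin{thm}\label{main}
Let $\psi:\N\to(0,\infty)$ be arbitrary and let $0\le\alpha\le\beta\le\infty$.

{\rm(I)} If $\alpha=0$, or $\beta=\infty$, or $\gamma=0$, or $\alpha\Gamma\le\beta\gamma<\infty$, then
\[
\dim_HE(\psi,\alpha,\beta)=\min\{\dim_H\underline E(\psi,\alpha),\ \dim_H\overline E(\psi,\beta)\}.
\]
In all other cases $E(\psi,\alpha,\beta)$ is empty unless
\begin{equation}\label{mono}
\limsup_{n\to\infty}\frac{\psi^+(n)}{\psi^-(n)}\le\frac\beta\alpha .
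\end{equation}
If \eqref{mono} holds, two possibilities remain.

{\rm(II)} If $\gamma=\infty$, then
\[
\dim_HE(\psi,\alpha,\beta)=\bigg(1+\sup_{k\ge1}\Big(\frac{\alpha\lambda_k}\beta\Big)^{1/k}\bigg)^{-1}.
\]

{\rm(III)} If $\beta\gamma<\alpha\Gamma$, then $\lim_{\epsilon\to0}t_\epsilon$ exists and equals $\dim_HE(\psi,\alpha,\beta)$.
\end{thm}

Since $\lambda_k\le\lambda_1^k$, case (II) with $\alpha=\beta$ is the theorem of \cite{FLWW13}. The dimensions in Theorem \ref{known} do not depend on the level, but the joint spectrum does. For example, $\psi(n)=4^{\lfloor n/2\rfloor}$ has $\lambda_k=4^{\lceil k/2\rceil}$, and so
\[
\dim_HE(\psi,\alpha,\beta)=\min\Big\{\frac13,\ \frac\beta{4\alpha+\beta}\Big\},\qquad 0<\alpha\le\beta<\infty .
\]

In case (III) the dimension is a limit of critical exponents, not a closed expression. Condition (B) is void if $\psi(n+1)/\psi(n)\to1$, but it can be decisive otherwise. Take $\psi(n)=2^{\lfloor\log_2n\rfloor}$ and $\alpha=\beta$. For large $j$ the string runs straight from the lower barrier at $n=2^{j-1}$ to the upper one at $n=2^j-1$, and then jumps. Hence $H_n^t=nh_t(2\epsilon\alpha)+o(n)$, and $t_\epsilon$ is determined by (B) with $k=1$ and $n=2^j-1$. Since $h_t(0)=-2t\log\varphi$, where $\varphi=(1+\sqrt5)/2$, we get
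\[
\dim_HE(\psi,\alpha,\alpha)=\frac\alpha{3\alpha+4\log\varphi}.
\]

Both theorems are deduced from a variational principle. Call a path $u$ {\it $t$-good} if
\begin{equation}\label{good}
t(u_n+u_{n+1})\le u_n+U_n^t(u)\quad\text{for all large }n.
\end{equation}

\begin{thm}\label{VP}
Let $\mathcal U$ be a set of paths such that $v\in\mathcal U$ whenever $u\in\mathcal U$ and $v$ is a path with $v_n/u_n\to1$. Let $E(\mathcal U)=\{x:(S_n(x))_{n\ge0}\in\mathcal U\}$. Then
\[
\dim_HE(\mathcal U)=\sup\{t\in(0,1):\mathcal U\text{ contains a $t$-good path}\}.
\]
\end{thm}

Let us indicate the related work and the ideas we borrow. The balance in \eqref{good}, between a pressure term and the cost of one large partial quotient, goes back to Wang and Wu \cite{WW}. Fang, Moreira and Zhang \cite{FMZ} developed it for large partial quotients at prescribed sparse positions. For ordinary Birkhoff averages, a minimum as in (I) is the familiar answer in the theory of divergence points, see Olsen \cite{Ol}. A nontrivial joint spectrum of lower and upper limits was found by Gohlke, Lamprinakis and Schmeling \cite{GLS} for a potential with a logarithmic singularity, normalized by $n^2$. The envelopes of Lemma \ref{envelope} come from \cite{LR} and \cite{FSW}. Taut strings, and their optimality for all convex functionals of the slope, are classical, see for instance \cite{DK,LS}.

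\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. Sequences such as $(\xi n)$ are regarded as paths, with the value $0$ at $n=0$. Let $1^n=(1,\dots,1)\in\N^n$.

If $q_n$ are the denominators of the convergents of $w\in\N^n$, then $|I(w)|=1/(q_n(q_n+q_{n-1}))$. The inverse of $T^n|_{I(w)}$ has derivative $\pm(q_n+q_{n-1}y)^{-2}$ at $y$ (see \cite{Kh}). The next estimates are standard consequences.

\begin{prop}\label{basic}
We have $|I(1^n)|\asymp\varphi^{-2n}$, and for $w\in\N^n$,
\[
4^{-n}e^{-2S(w)}\le|I(w)|\le e^{-2S(w)},\qquad |I(w)|\le|I(1^n)|\le2^{1-n}.
\]
For an interval $J\subset(0,1)$, the length of $I(w)\cap T^{-n}J$ lies between $\frac12|I(w)||J|$ and $2|I(w)||J|$.
\end{prop}

Put $\pi_t(w)=|I(w)|^te^{(2t-1)S(w)}$. This is nonincreasing in $t$, and
\begin{equation}\label{pi}
4^{-n}e^{-S(w)}\le\pi_t(w)\le e^{-S(w)},\qquad \frac12\le\frac{\pi_t(ww')}{\pi_t(w)\pi_t(w')}\le2 .
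\end{equation}
For $y\ge0$ let $G_n(y)$ be the sum of $\pi_t(w)$ over $w\in\N^n$ with $S(w)\le y$, and let $G_0=1$.

\begin{lem}\label{h}
The limit \eqref{def-h} exists and is nonincreasing in $t$. The function $h_t$ is nondecreasing, concave and continuous on $[0,\infty)$, with $h_t(0)=-2t\log\varphi$ and
\begin{equation}\label{h-bound}
-\log4\le h_t(\xi)\le1+\log(2+\xi).
\end{equation}
Moreover, there are $\epsilon_n\to0$ such that for all $y\ge0$,
\begin{equation}\label{G}
G_n(y)\le2e^{nh_t(y/n)},\qquad \log G_{n-1}(y)\ge nh_t(y/n)-\epsilon_n(n+y).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pi}, $G_{n+n'}(y+y')\ge\frac12G_n(y)G_{n'}(y')$. Fekete's lemma gives the existence of the limit and the first inequality in \eqref{G}. The same inequality gives midpoint concavity, hence concavity because $h_t$ is monotone. The word $1^n$ gives $h_t(0)$ and the lower bound in \eqref{h-bound}.

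For $p>0$ we have $G_n(n\xi)\le e^{pn\xi}\zeta(1+p)^n$. Taking $p=1/(1+\xi)$ and using $\zeta(1+p)\le1+1/p$, we get the upper bound. Similarly, $\pi_t(w)\le|I(1^n)|^te^{S(w)}$ yields
\[
h_t(\xi)\le h_t(0)+(2+p)\xi+\log\zeta(1+p).
\]
Letting $\xi\to0$ and then $p\to\infty$ proves continuity at $0$.

The monotone functions $\xi\mapsto\frac1n\log G_{n-1}((n-1)\xi)$ converge to the continuous function $h_t$, so they converge uniformly on bounded intervals. This gives the second inequality in \eqref{G} for bounded $y/n$. For large $y/n$ use $G_{n-1}(y)\ge4^{-n}$ and $h_t(\xi)/\xi\to0$.
\end{proof}

It is convenient to write
\[
\Phi_t(\xi)=h_t(\xi)+(1-2t)\xi,\qquad V_n^t(u)=\sum_{j=1}^n\Phi_t(\Delta u_j)=U_n^t(u)+(1-2t)u_n.
\]
The inequality in \eqref{good} then has the two equivalent forms
\[
V_n^t(u)\ge t\,\Delta u_{n+1}\qquad\text{and}\qquad u_{n+1}\le r_tu_n+U_n^t(u)/t .
\]

\begin{lem}\label{paths}
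{\rm(i)} If $u_n\to\infty$ and $V_n^t(u)\ge t\Delta u_{n+1}-o(u_n)$, then $u$ is $s$-good for every $s<t$.

{\rm(ii)} Convex combinations of $t$-good paths are $t$-good.

{\rm(iii)} If $u$ is $t$-good, then $\Phi_t(\xi)\ge0$ for every finite $\xi$ between $\liminf u_n/n$ and $\limsup u_n/n$. Also $u_n\ge c_tn$ for large $n$, where $c_t>0$ depends only on $t$.

{\rm(iv)} If $u$ is $t$-good and $\limsup u_n/n=\infty$, then $t\le1/2$ and $\limsup u_n^{1/n}\le r_t$.
\end{lem}

\begin{proof}
Part (i) follows from $V_n^s(u)\ge V_n^t(u)+2(t-s)u_n$, and (ii) from the concavity of $\Phi_t$. If $u$ is $t$-good, Jensen's inequality gives $\Phi_t(u_n/n)\ge0$ for large $n$. The set $\{\Phi_t\ge0\}$ is a closed interval not containing $0$, which proves (iii). In (iv) this interval is unbounded, so $t\le1/2$ and $r_t\ge1$. For every $\delta>0$, \eqref{h-bound} gives $u_{n+1}\le(r_t+\delta)u_n+C_\delta n$ for large $n$. Hence $u_n=O((r_t+\delta)^n)$.
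\end{proof}

For a path $u$ let
\[
\uL(u)=\liminf_{n\to\infty}\frac{u_n}{\psi(n)},\qquad \oL(u)=\limsup_{n\to\infty}\frac{u_n}{\psi(n)}.
\]
The next lemma combines countably many good paths into one.

\begin{lem}\label{glue}
Let $u^1,u^2,\dots$ be $t$-good paths such that $u^{i+1}_n\asymp u^i_n$ as $n\to\infty$, with constants which may depend on $i$. Then there is a path $u$, which is $s$-good for all $s<t$, such that
\[
\uL(u)=\liminf_{i\to\infty}\uL(u^i),\qquad \oL(u)=\limsup_{i\to\infty}\oL(u^i).
\]
\end{lem}

\begin{proof}
Between $u^i$ and $u^{i+1}$ insert the $t$-good paths $(1-k/K_i)u^i+(k/K_i)u^{i+1}$, $0<k<K_i$. This does not change the two limits in the statement. Two consecutive paths $v,v'$ in this group satisfy
\[
\sum_{j\le n}|\Delta v_j-\Delta v'_j|\le(u^i_n+u_n^{i+1})/K_i .
\]
By Lemma \ref{h}, $|\Phi_t(\xi)-\Phi_t(\xi')|\le\delta+C_\delta|\xi-\xi'|$ for every $\delta>0$. Recall also that $n\le v_n/c_t$ for large $n$. So, if the $K_i$ are large enough, the enlarged sequence $v^1,v^2,\dots$ satisfies
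\[
|v_n^j-v_n^{j-1}|+|V_n^t(v^j)-V_n^t(v^{j-1})|\le\delta_jv_n^j
\]
for all $n$ large in terms of $j$, where $0<\delta_j\to0$.

Choose $0=N_1<N_2<\cdots$ and put $\Delta u_n=\Delta v_n^j$ for $N_j<n\le N_{j+1}$. On $[N_j,N_{j+1}]$ the quantity $|u_n-v_n^j|+|V_n^t(u)-V_n^t(v^j)|$ is a constant $d_j$. If $N_j$ is large enough, then
\[
d_j\le d_{j-1}+\delta_jv^j_{N_j}\le2\delta_jv^j_{N_j}.
\]
We also require, for $j\ge2$, that $v^j$ satisfy the inequality in \eqref{good} for $n\ge N_j$. Finally we require that the minimum and maximum of $v_n^j/\psi(n)$ over $N_j\le n<N_{j+1}$ be within $1/j$ of $\uL(v^j)$ and $\oL(v^j)$, in a fixed metric on the compact space $[0,\infty]$. Then $u$ has the stated limits, and Lemma \ref{paths}(i) applies to it.
\end{proof}

For $\rho>1$ define, with $y^+=\max(y,0)$,
\[
\hat\psi(n)=\sup_{m\ge1}\psi(m)\rho^{-(m-n)^+},\qquad \check\psi(n)=\inf_{m\ge1}\psi(m)\rho^{(n-m)^+}.
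\]
Then $\check\psi\le\psi\le\hat\psi$. Both envelopes are nondecreasing and grow by a factor at most $\rho$ at each step.

\begin{lem}\label{envelope}
Let $1<\rho<r_t$. There is $M>0$ such that the following hold.

{\rm(i)} Every path with $u_n\ge Mn$ and $u_{n+1}\le\rho u_n$ for large $n$ is $t$-good.

{\rm(ii)} If $\Gamma=\infty$ and $\rho>B$, then $\hat\psi$ is finite and $\uL(a\hat\psi)=\uL(a\hat\psi+Mn)=a$ for all $a>0$.

{\rm(iii)} If $\gamma=\infty$ and $\rho>b$, then $\check\psi(n)/n\to\infty$ and $\oL(\check\psi)=1$.
\end{lem}

\begin{proof}
Part (i) follows from $U_n^t(u)\ge-n\log4$ and $t(1+\rho)<1$. Below we use that $\rho^{(m-n)^+}\ge m/n$ when $n\ge1/(\rho-1)$.

In (ii) the supremum is attained at some $m=m(n)$. The triangle inequality for $(m-n)^+$ shows that $\hat\psi(m)=\psi(m)$. Also $\psi(m)\ge\psi(n)\rho^{(m-n)^+}$, so $\psi(m)/m\ge\psi(n)/n$ for large $n$. Thus $\hat\psi(m)=\psi(m)$ along a sequence on which $\psi(m)/m\to\infty$, and (ii) follows.

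In (iii) the infimum is attained at some $m=m(n)$, and again $\check\psi(m)=\psi(m)$. If $m(n)$ were bounded we would have $\psi(n)\ge c\rho^n$, contradicting $\rho>b$. So $\oL(\check\psi)=1$. Given $A>0$, we have $\psi(m)\rho^{(n-m)^+}\ge An$ for all large $m$ and all $n$. For each of the finitely many remaining $m$ the same holds for large $n$. Hence $\check\psi(n)/n\to\infty$.
\end{proof}

The last lemma is the classical optimality of the taut string. We prove it in the form needed here.

\begin{lem}\label{string}
Let $0<f_n\le g_n$ be nondecreasing sequences. A taut string $\tau$ between them exists. Let $F$ be continuous and concave on $[0,\infty)$, with right derivative $F'$. Then every path $u$ with $f_n\le u_n\le g_n$ for all $n\ge1$ satisfies
\begin{equation}\label{optimal}
\sum_{j=1}^nF(\Delta u_j)\le\sum_{j=1}^nF(\Delta\tau_j)+F'(\Delta\tau_n)(u_n-\tau_n),
\end{equation}
where the last term is $0$ if $u_n=\tau_n$.
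\end{lem}

\begin{proof}
Minimize $\sum_{n\le N}(\Delta\tau_n)^2$ subject to $\tau_0=0$, $\tau_N=f_N$ and $f_n\le\tau_n\le g_n$. Varying one $\tau_n$ gives \eqref{taut} for $n<N$. If the minimizer were strictly decreasing on a maximal interval $[i,j]$, then $i\ge1$ and $\tau_i=f_i\le f_j\le\tau_j$, which is absurd. So it is nondecreasing. Any pointwise subsequential limit as $N\to\infty$ is a taut string.

Suppose that $F'(0)<\infty$, and let $p_j=F'(\Delta\tau_j)$ and $e_j=u_j-\tau_j$. By concavity and summation by parts,
\[
\sum_{j\le n}\big(F(\Delta u_j)-F(\Delta\tau_j)\big)\le\sum_{j\le n}p_j(e_j-e_{j-1})=p_ne_n+\sum_{j<n}(p_j-p_{j+1})e_j .
\]
Each term of the last sum is nonpositive by \eqref{taut}. If $F'(0)=\infty$, replace $F$ by its chord on $[0,\delta]$ and let $\delta\to0$.
\end{proof}

\section{Proofs}

\subsection{Dimension of $E(\mathcal U)$}
We prove Theorem \ref{VP}. The $j$-th {\it block} is the set of integers in $((j-1)^2,j^2]$, and it has $\ell_j=2j-1$ elements. Given a path $u$, let $\sigma_j=u_{j^2}-u_{(j-1)^2}$. Call the block {\it slow} if $\sigma_j\le j^{3/2}$, and {\it fast} otherwise.

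Suppose that $\liminf u_n/n>0$. A fast block has $\ell_j\le2\sigma_j/\sqrt j$, so only $o(u_n)$ indices $i\le n$ lie in fast blocks. Since $|h_t(\xi)|\le\delta\xi+C_\delta$ for every $\delta>0$, it follows that
\begin{equation}\label{fast}
\sum_{\substack{i\le n\\ i\text{ in a fast block}}}\big(1+|h_t(\Delta u_i)|\big)+\sum_{\substack{j\le\sqrt n\\ j\text{ fast}}}\ell_j|h_t(\sigma_j/\ell_j)|=o(u_n).
\end{equation}

\medskip
Upper bound: Suppose that $\mathcal U$ contains no $t$-good path. We show that $\dim_HE(\mathcal U)\le t$. First,
\[
\sum_{w\in\N^n,\ S(w)\le\delta n}|I(w)|^t\le2^{t(1-n)}e^{p\delta n}\zeta(p)^n .
\]
This is summable in $n$ if $p$ is large and then $\delta$ is small. Hence the points with $\liminf S_n(x)/n=0$ form a set of dimension at most $t$. It remains to treat, for each fixed $c>0$, the points $x\in E(\mathcal U)$ with $S_n(x)\ge cn$ for large $n$.

Take such an $x$, let $u_n=S_n(x)$, and let $\tilde u$ be obtained from $u$ by linear interpolation across each slow block. Then $\tilde u_n-u_n=O(n^{3/4})$. So $\tilde u\in\mathcal U$, and $\tilde u$ is not $t$-good. The quantity
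\[
Q(w)=\sum_{j\le\sqrt n}\ell_jh_t(\sigma_j/\ell_j)
\]
depends only on $w=(a_1(x),\dots,a_n(x))$. By \eqref{fast} and \eqref{h-bound}, $U_n^t(\tilde u)\ge Q(w)-o(u_n)$. Therefore, given $\delta>0$, for infinitely many $n$ we have
\[
\log a_{n+1}(x)\ge y(w):=\big(Q(w)+(1-2t-\delta)S(w)\big)/t .
\]
For these $n$ the point $x$ lies in $D(w)=\bigcup_{a\ge e^{y(w)}}I(wa)$. By Proposition \ref{basic}, $|D(w)|\le2|I(w)|e^{-y(w)}$ and $|D(w)|\le e^{-2S(w)}$. So for $S(w)\ge cn$,
\begin{equation}\label{cover}
|D(w)|^{t+2\delta}\le2e^{-\delta cn}\,\pi_t(w)e^{-Q(w)-\delta S(w)}.
\end{equation}
Cut $w$ into complete blocks and a remainder of length at most $2\sqrt n$. By \eqref{pi},
\[
\sum_{w\in\N^n}\pi_t(w)e^{-Q(w)-\delta S(w)}\le2^{\sqrt n}\zeta(1+\delta)^{2\sqrt n}\prod_{j\le\sqrt n}\Sigma_{\ell_j},
\]
where $\Sigma_\ell=\sum_{v\in\N^\ell}\pi_t(v)e^{-\ell h_t(S(v)/\ell)-\delta S(v)}$. Group the words $v$ according to $i=\lfloor S(v)\rfloor$. By \eqref{G}, concavity, and continuity at $0$,
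\[
\Sigma_\ell\le2\sum_{i\ge0}e^{-\delta i}e^{\ell h_t((i+1)/\ell)-\ell h_t(i/\ell)}\le\frac{2e^{\ell(h_t(1/\ell)-h_t(0))}}{1-e^{-\delta}}=e^{o(\ell)}.
\]
Thus the sum of \eqref{cover} over the words of length $n$ with $S(w)\ge cn$ is at most $e^{-\delta cn+o(n)}$. This is summable in $n$, so the dimension is at most $t+2\delta$. Let $\delta\to0$.

\medskip
Lower bound: Let $u\in\mathcal U$ be $t$-good. By Lemma \ref{paths}(iii), \eqref{fast} applies. Divide $\N$ into {\it stages} $(n_{i-1},n_i]$, with $n_0=0$, as follows. Each slow block is a stage, and each single index of a fast block is a stage. There are $o(u_n)$ stages up to time $n$.

If the $i$-th stage has length $\ell$ and $y=u_{n_i}-u_{n_{i-1}}$, put
\[
\mathcal W_i=\{v\in\N^\ell:y\le S(v)\le y+\log2\},\qquad Z_i=\sum_{v\in\mathcal W_i}|I(v)|^t .
\]
Let $v'\in\N^{\ell-1}$ with $S(v')\le y$, and let $A=e^{y-S(v')}$. There are at least $A/2$ integers $a\in[A,2A]$. For each of them $v'a\in\mathcal W_i$ and $|I(v'a)|\ge|I(v')|/(16A^2)$. Hence
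\[
Z_i\ge\tfrac1{32}e^{(1-2t)y}G_{\ell-1}(y).
\]
We apply \eqref{G} and Jensen's inequality on slow blocks, and \eqref{fast} on fast ones. For $n=n_i$ this gives
\begin{equation}\label{Z}
\log(Z_1\cdots Z_i)\ge V_n^t(u)-o(u_n)\ge t\Delta u_{n+1}-o(u_n).
\end{equation}

Let $X$ be the Cantor set of points with expansion $v_1v_2\cdots$, where $v_i\in\mathcal W_i$. Every $x\in X$ satisfies $S_n(x)=u_n+o(u_n)$, so $X\subset E(\mathcal U)$. Let $\mu$ be the measure on $X$ under which the $v_i$ are independent, with probabilities $|I(v_i)|^t/Z_i$.

Call $W=I(v_1\cdots v_i)$ an interval of generation $i$, the interval of generation $0$ being $(0,1)$. Let $n=n_i$. We have $\mu(W)\le2^i|W|^t/(Z_1\cdots Z_i)$ and $|W|\le e^{-2u_n}$. So \eqref{Z} gives, for each $\delta\in(0,t/2)$,
\begin{equation}\label{mass}
\mu(W)\le C|W|^{t-\delta}e^{-t\Delta u_{n+1}}.
\end{equation}

Let $J$ be an interval with $0<|J|<1$. Each point of $X\cap J$ lies in a child of length at most $|J|$ of an interval $W$ of length greater than $|J|$. Such intervals $W$ meeting $J$ number at most two in each generation, hence $O(\log(2/|J|))$ in all. Fix one, of generation $i$, and let $n=n_i$. Let $\mu_W$ be the total mass of its children which meet $J$ and have length at most $|J|$. Assume that $\mu_W>0$.

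If the next stage is a slow block, every child has length at least $|W|e^{-o(n)}\ge c|W|^{1+\delta}$. Hence $|J|\ge c|W|^{1+\delta}$, and \eqref{mass} gives $\mu_W\le C|J|^{t-2\delta}$.

Otherwise the next stage is a single index. Put $y=\Delta u_{n+1}$. The children have lengths comparable to $|W|e^{-2y}$ and masses comparable to $\mu(W)e^{-y}$. Those counted in $\mu_W$ lie in an interval of length $3|J|$. Therefore, by \eqref{mass},
\[
\mu_W\le C\mu(W)\min\Big\{1,\frac{|J|e^y}{|W|}\Big\}\le C\mu(W)\Big(\frac{|J|e^y}{|W|}\Big)^t\le C|J|^{t-\delta}.
\]
Altogether $\mu(J)\le C|J|^{t-2\delta}\log(2/|J|)$. The mass distribution principle \cite[Principle 4.2]{Fa} gives $\dim_HX\ge t$, and Theorem \ref{VP} is proved.

\subsection{Dimensions of $\overline E(\psi,\beta)$ and $\underline E(\psi,\alpha)$}\label{sub-marginal}
Apply Theorem \ref{VP} to the paths with $u_n/n\to\xi$. Together with Lemma \ref{paths}(i),(iii), it shows that
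\[
\kappa(\xi)=\sup\{t\in(0,1):\Phi_t(\xi)\ge0\},
\]
and that the line $(\xi n)$ is $t$-good for $t<\kappa(\xi)$. If $t<1/2$, all lines of large enough slope are $t$-good, by \eqref{h-bound}. We now prove Theorem \ref{marginal}.

\medskip
Upper bound: There is nothing to prove for a product $0\cdot\infty$, since $\kappa(\xi_0)=1$. We exclude that case. Let $u$ be $t$-good with $\oL(u)=\beta$. Then
\[
\liminf u_n/n\le\beta\gamma\le\limsup u_n/n .
\]
If $\beta\gamma<\infty$, Lemma \ref{paths}(iii) gives $t\le\kappa(\beta\gamma)$. If $\beta\gamma=\infty$, then $u_n\ge c\psi(n)$ infinitely often. Lemma \ref{paths}(iv) gives $b\le r_t$, that is, $t\le1/(1+b)$.

If instead $\uL(u)=\alpha$, the displayed inequalities hold with $\alpha\Gamma$ in place of $\beta\gamma$. If $\alpha\Gamma<\infty$ we get $t\le\kappa(\alpha\Gamma)$. If $\alpha\Gamma=\infty$, then $u_n\ge c\psi(n)$ for all large $n$, so $B\le r_t$. Theorem \ref{VP} now gives both upper bounds.

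\medskip
Lower bound: Let $t>0$ be smaller than the claimed dimension of $\overline E(\psi,\beta)$, respectively of $\underline E(\psi,\alpha)$. Let $M$ be large. When $\beta>0$, respectively $\alpha>0$, take positive real numbers $\beta_i\to\beta$, respectively $\alpha_i\to\alpha$. Define
\begin{align*}
v^i_n&=\begin{cases}\beta\gamma n&\text{if }\beta\gamma<\infty,\\ (M+i)n&\text{if }\beta=\infty,\ 0<\gamma<\infty,\\ \beta_i\check\psi(n)&\text{if }\beta>0,\ \gamma=\infty\quad(\text{with }b<\rho<r_t),\end{cases}\\
w^i_n&=\begin{cases}\alpha\Gamma n&\text{if }\alpha\Gamma<\infty,\\ (M+i)n&\text{if }\alpha=\infty,\ 0<\Gamma<\infty,\\ \alpha_i\hat\psi(n)+Mn&\text{if }\alpha>0,\ \Gamma=\infty\quad(\text{with }B<\rho<r_t).\end{cases}
\end{align*}
In the middle cases $b=1$, respectively $B=1$, so $t<1/2$. A line of slope $\xi>0$ has $\oL=\xi/\gamma$ and $\uL=\xi/\Gamma$. By the remarks above and Lemma \ref{envelope}, all these paths are $t$-good, $\oL(v^i)\to\beta$ and $\uL(w^i)\to\alpha$. Lemma \ref{glue} and Theorem \ref{VP} give the lower bounds.

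\subsection{Dimension of $E(\psi,\alpha,\beta)$ in case (I)}
The upper bound is trivial. Let $t>0$ be smaller than the minimum in (I), and take $v^i,w^i$ as above. In each case we name a sequence of $t$-good paths from which Lemma \ref{glue} produces a path with $\uL=\alpha$ and $\oL=\beta$. Theorem \ref{VP} then gives the lower bound.

Suppose that $\alpha=0$. As the minimum is positive, $\Gamma=\infty$, so every line has $\uL=0$. If the $v^i$ are lines, use them. Otherwise use $v^i$ and $\check\psi/i$ alternately.

Suppose that $\alpha>0$ and $\beta=\infty$. If $\gamma=0$, every good path has $\oL=\infty$ by Lemma \ref{paths}(iii), and we use the $w^i$. If $\gamma>0$, then $t<1/2$, so the paths $iw^i$ are $t$-good for large $i$. We use $w^i$ and $iw^i$ alternately.

Suppose that $0<\alpha\le\beta<\infty$. As the minimum is positive, $\gamma>0$, and hence $0<\alpha\Gamma\le\beta\gamma<\infty$. The lines of slopes $\alpha\Gamma$ and $\beta\gamma$ both satisfy $\alpha\le\uL\le\oL\le\beta$. The first has $\uL=\alpha$ and the second has $\oL=\beta$. We use them alternately.

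\subsection{Dimension of $E(\psi,\alpha,\beta)$ in case (II)}
Outside case (I) we have $0<\alpha\le\beta<\infty$ and $\psi(n)\to\infty$. A path with $\alpha\le\uL(u)\le\oL(u)\le\beta$, being nondecreasing, satisfies
\begin{equation}\label{corridor}
(\alpha-o(1))\psi^+(n)\le u_n\le(\beta+o(1))\psi^-(n).
\end{equation}
So $E(\psi,\alpha,\beta)$ is empty unless \eqref{mono} holds, and from now on we assume \eqref{mono}. In this subsection $\gamma=\infty$ and $\rho_*=\sup_k(\alpha\lambda_k/\beta)^{1/k}$. Since $\lambda_k\ge1$, we have $\rho_*\ge1$.

\medskip
Upper bound: Let $u$ be $t$-good with $\uL(u)=\alpha$ and $\oL(u)=\beta$. Then $u_n/n\to\infty$, so $U_n^t(u)=o(u_n)$ and $\limsup u_{n+1}/u_n\le r_t$. It follows that $\lambda_k\le(\beta/\alpha)r_t^k$ for each $k$. Thus $\rho_*\le r_t$, that is, $t\le1/(1+\rho_*)$.

\medskip
Lower bound: Let $t<1/(1+\rho_*)$ and choose $\rho_*<\rho_1<\rho<r_t$. For some $k$ we have $\lambda_k\le(\beta/\alpha)\rho_*^k<\rho_1^k$. So $\psi(n+k)\le\rho_1^k\psi(n)$ for large $n$, and in particular $B<\rho$. If $m=n+jk+i$ with $j\ge0$ and $0\le i<k$, then as $n\to\infty$,
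\[
\psi(m)\le\rho_1^{jk}\psi(n+i)\le(\beta/\alpha+o(1))\rho^{m-n}\psi(n).
\]
Using \eqref{mono} for $m\le n$, we obtain
\[
\limsup_{m,n\to\infty}\frac{\psi(m)}{\psi(n)\rho^{(m-n)^+}}\le\frac\beta\alpha .
\]
Since $\psi(n)\to\infty$ and $\psi(n)\rho^{-n}\to0$, bounded values of $m$ do not affect $\hat\psi(n)$ or $\check\psi(n)$ for large $n$. Hence $\oL(\hat\psi)\le\beta/\alpha$ and $\uL(\check\psi)\ge\alpha/\beta$. By Lemma \ref{envelope}, the paths $\alpha\hat\psi$ and $\beta\check\psi$ are $t$-good and satisfy $\alpha\le\uL\le\oL\le\beta$. The first has $\uL=\alpha$ and the second has $\oL=\beta$. Apply Lemma \ref{glue} to them alternately, and then Theorem \ref{VP}.

\subsection{Dimension of $E(\psi,\alpha,\beta)$ in case (III)}
Here $0<\gamma<\infty$. Take $\epsilon$ so small that $(1+\epsilon)\beta\gamma<(1-\epsilon)\alpha\Gamma$. By \eqref{mono}, $f_n=(1-\epsilon)\alpha\psi^+(n)$ for large $n$. Hence $f_n\asymp g_n\asymp\psi(n)\ge cn$ and
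\begin{equation}\label{osc}
\liminf\tau_n/n<\limsup\tau_n/n .
\end{equation}
Write $Y_n^t=H_n^t+(1-2t)g_n$. For $s<t$ we have $Y_n^s\ge Y_n^t+2(t-s)g_n$ and $\theta_k(s)\ge\theta_k(t)$.

We shall use two simple facts. First, if $g_{n+1}=O(g_n)$, then by \eqref{h-bound} every path $v\le g$ satisfies
\begin{equation}\label{slowvar}
U_{n+i}^t(v)-U_n^t(v)=O(\log g_n)=o(g_n)\quad\text{for each fixed }i\in\mathbb Z.
\end{equation}
Second, the increasing affine map
\[
R_{n,t}(y)=r_ty+H_n^t/t=y+\big(H_n^t+(1-2t)y\big)/t
\]
has iterates
\begin{equation}\label{iterate}
R_{n,t}^k(y)=y+\theta_k(t)\big(H_n^t+(1-2t)y\big).
\end{equation}

\medskip
Upper bound: Let $u$ be $t$-good with $\uL(u)=\alpha$ and $\oL(u)=\beta$. We show that $t\le t_\epsilon$. By \eqref{corridor}, replacing $u_n$ by the median of $f_n,u_n,g_n$ changes only finitely many terms. After decreasing $t$ by an arbitrarily small amount, we may therefore assume that $f_n\le u_n\le g_n$ for all $n\ge1$ (Lemma \ref{paths}(i)). By \eqref{good}, $u_{n+1}=O(u_n)$, so \eqref{slowvar} applies.

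We first verify (A). Let $p_n=\Phi_t'(\Delta\tau_n)$. Call $n$ {\it critical} if $p_n\ge0$ and $\tau_n=g_n$, or if $p_n\le0$ and $\tau_n=f_n$. At a large critical $n$, \eqref{optimal} gives $V_n^t(\tau)\ge V_n^t(u)\ge0$. At a noncritical $n$, \eqref{taut} shows that
\begin{equation}\label{noncrit}
\Delta\tau_{n+1}>\Delta\tau_n\ \Rightarrow\ p_n<0,\qquad \Delta\tau_{n+1}<\Delta\tau_n\ \Rightarrow\ p_n>0 .
\end{equation}
In either case $\Phi_t(\Delta\tau_{n+1})\le\Phi_t(\Delta\tau_n)$. So $n\mapsto V_n^t(\tau)$ is concave between consecutive critical indices, and (A) follows if there are infinitely many of these. Suppose there were only finitely many. Beyond the last one, \eqref{noncrit} shows that once the slope has increased it can never decrease. The slopes would be eventually monotone, contradicting \eqref{osc}.

Next fix $k$. We claim that, as $n\to\infty$ through the indices with $f_{n+k}>g_n$,
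\begin{equation}\label{almostB}
f_{n+k}-g_n\le\theta_k(t)Y_n^t+o(g_n).
\end{equation}
For such $n$ we have $\tau_n\le g_n\le\tau_{n+k}$. So (A) at $n$ and at $n+k$, together with \eqref{slowvar}, gives $Y_n^t\ge-o(g_n)$. This proves the claim when $f_{n+k}-g_n\le\sqrt n$.

Otherwise $\Delta\tau_i\ge\sqrt n/k$ for some $i\in(n,n+k]$. Apply \eqref{optimal} to $F=h_t$ at time $i$. Since $h_t'(\xi)\to0$ as $\xi\to\infty$, we get $U_i^t(u)\le H_i^t+o(g_n)$. By \eqref{slowvar} and \eqref{good},
\[
u_{j+1}\le R_{n,t}(u_j)+o(g_n)\qquad(n\le j<n+k).
\]
Hence $f_{n+k}\le u_{n+k}\le R_{n,t}^k(g_n)+o(g_n)$, which is \eqref{almostB} by \eqref{iterate}.

For $s<t$, the error in \eqref{almostB} is absorbed on passing from $Y_n^t$ to $Y_n^s$. So (A) and (B) hold for every $s<t$, and $t\le t_\epsilon$. By Theorem \ref{VP},
\begin{equation}\label{upperIII}
\dim_HE(\psi,\alpha,\beta)\le t_\epsilon\quad\text{for all small }\epsilon.
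\end{equation}

\medskip
Lower bound: The taut string itself may fail to be good near its large jumps. We repair it by starting each jump early and climbing as fast as \eqref{good} allows.

\begin{prop}\label{repair}
If {\rm(A)} and {\rm(B)} hold for $t$, then for every $s<t$ there is an $s$-good path $u$ with $(1-\epsilon)f_n\le u_n\le g_n$ for all large $n$.
\end{prop}

\begin{proof}
Since $|Y_n^t|\le Cg_n$ and $f_n\asymp g_n$, condition (B) implies
\begin{equation}\label{growth}
g_{n+k}\le Ck\max\{1,r_t\}^kg_n
\end{equation}
for each $k$ and all large $n$, with $C$ independent of $k$. In particular \eqref{slowvar} applies.

Fix $s<t$ and put $\eta=(t-s)/s$ and $R_n=R_{n,s}$. Let $K$ be a large integer, specified below. By (A) at the times $n\pm K$ and \eqref{slowvar}, for large $n$ and all $y\in[\tau_{n-K},\tau_{n+K}]$,
\begin{equation}\label{expand}
H_n^s+(1-2s)y\ge(t-s)y,\qquad\text{that is,}\qquad R_n(y)\ge(1+\eta)y .
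\end{equation}
Define the path
\[
z_n=\max\big\{\tau_n,\ \min\{g_n,(1-\epsilon)f_{n+K}\}\big\}.
\]
It satisfies $\tau_n\le z_n\le\min\{g_n,\tau_{n+K}\}$. Take $N$ large in terms of $K$, and put
\[
u_n=z_n\quad(n\le N),\qquad u_{n+1}=\min\{R_n(u_n),z_{n+1}\}\quad(n\ge N).
\]

Suppose that $m\ge N$, that $u_m=z_m$, and that $u_n<z_n$ for $m<n\le m+i$, where $1\le i\le K$. By induction \eqref{expand} applies at each of these steps, so $u_n\ge(1+\eta)u_{n-1}$ there. By \eqref{slowvar} and \eqref{iterate},
\begin{equation}\label{climb}
u_{m+i}=u_m+\theta_i(s)\big(H_m^s+(1-2s)u_m\big)+o(g_m).
\end{equation}
If $i=K$, these two facts, \eqref{expand} and $u_m\ge f_m$ give
\[
g_{m+K}\ge u_{m+K}\ge c\max\{1+\eta,r_s\}^Kg_m,
\]
with $c$ independent of $K$. Since $\max\{1+\eta,r_s\}>\max\{1,r_t\}$, we can choose $K$ so that this contradicts \eqref{growth}. Thus $u$ always returns to $z$ within $K$ steps. In particular $u$ is nondecreasing, and $u_n\ge(1+\eta)u_{n-1}$ whenever $u_n<z_n$.

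Clearly $u_n\le g_n$, and $u_n\ge f_n$ when $u_n=z_n$. For the remaining indices, take $m$ and $i$ as above. If $z_m\ge(1-\epsilon)f_{m+i}$, then $u_{m+i}\ge(1-\epsilon)f_{m+i}$ by monotonicity. If not, the definition of $z_m$ forces $u_m=z_m=g_m<f_{m+i}$. Then (B) and \eqref{climb} give
\[
f_{m+i}\le g_m+\theta_i(t)Y_m^t\le g_m+\theta_i(s)Y_m^s=u_{m+i}+o(g_m).
\]
So again $u_{m+i}\ge(1-\epsilon)f_{m+i}$, provided $N$ is large.

Finally we compare $U_n^s(u)$ with $H_n^s$. If $u_j\ne\tau_j$, then $u_j<z_j$ or $z_j>\tau_j$. In the first case $u_j\ge(1+\eta)u_{j-1}$, and in the second $\tau_{j+K}>\tau_j/(1-\epsilon)$. Each happens for only $O(\log g_n)$ indices $j\le n$. By \eqref{h-bound},
\[
U_n^s(u)-H_n^s=O(\log^2g_n)=o(u_n).
\]
So the inequality $u_{n+1}\le R_n(u_n)$ gives $V_n^s(u)\ge s\Delta u_{n+1}-o(u_n)$. By Lemma \ref{paths}(i), $u$ is $s'$-good for all $s'<s$. As $s<t$ was arbitrary, the proposition follows.
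\end{proof}

Now let $0<t<\limsup_{\epsilon\to0}t_\epsilon$. Apply Proposition \ref{repair} along a suitable sequence $\epsilon_i\to0$. The resulting paths are all comparable to $\psi$, so Lemma \ref{glue} gives a $t$-good path $u$ with
\[
\alpha\le\uL(u)\le\oL(u)\le\beta .
\]
It remains to make both limits exact. Fix $s<t$. We have
\[
\liminf u_n/n\le\beta\gamma<\alpha\Gamma\le\limsup u_n/n .
\]
By Lemma \ref{paths}(i),(iii), the line $v_n=\beta\gamma n$ is $s$-good. It satisfies $\oL(v)=\beta$ and $\uL(v)=\beta\gamma/\Gamma<\alpha$. Since $u/\psi$ and $v/\psi$ are bounded, $\uL((1-\omega)u+\omega v)$ is continuous in $\omega\in[0,1]$. So some convex combination $u'$ of $u$ and $v$ has $\uL(u')=\alpha$ and $\oL(u')\le\beta$.

If $\Gamma<\infty$, let $w_n=\alpha\Gamma n$, which is $s$-good for the same reason as $v$. If $\Gamma=\infty$, let $w=u+v$. In that case $t\le1/2$ by Lemma \ref{paths}(iv). So $\Phi_t$ is nondecreasing, $V_n^t(w)\ge V_n^t(u)$, and $w$ is $s$-good by Lemma \ref{paths}(i). In both cases $\uL(w)\ge\alpha$ and $\beta\le\oL(w)<\infty$. As before, some convex combination $u''$ of $u$ and $w$ has $\oL(u'')=\beta$ and $\uL(u'')\ge\alpha$.

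The paths $u'$ and $u''$ are $s$-good by Lemma \ref{paths}(ii), and both are comparable to $\psi$. Applying Lemma \ref{glue} to them alternately, and then Theorem \ref{VP}, we get $\dim_HE(\psi,\alpha,\beta)\ge s$. Hence
\[
\dim_HE(\psi,\alpha,\beta)\ge\limsup_{\epsilon\to0}t_\epsilon .
\]
Together with \eqref{upperIII}, this completes the proof of Theorem \ref{main}.

\end{document}
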